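\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Wr}{W^{\mathrm{reg}}}
\newcommand{\tb}{\bar\theta}
\newcommand{\cl}{\overline}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

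\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{question}[equation]{Question}

\begin{document}

\title[Transfer of primitive ideals]
{Transfer of primitive ideals and annihilators of theta lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Protsak defined a transfer of ideals between the enveloping algebras of a
reductive dual pair and asked whether it preserves primitive and completely
prime ideals. We prove that in the stable range it does, with one explicit
exception. With the same exception, his lower bound for the annihilator of a
stable range theta lift is exact for unitary representations, as he
conjectured. For an arbitrary dual pair, a correction of smaller dimension
turns the transfer into an order isomorphism between two sets of primitive
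ideals, taken up to conjugacy, and this isomorphism gives the annihilators of
all theta lifts of full rank. The correction can be nonzero: Protsak's
questions beyond the stable range have negative answers for $(\gl_9,\gl_6)$
and $(\gl_8,\gl_5)$. For $(\gl_n,\gl_k)$ with $n\geq k+3$, the answer for
primitive ideals is positive if and only if $n\geq 2k-2$.
\end{abstract}
\keywords{Primitive ideal, completely prime ideal, reductive dual pair,
theta correspondence, associated variety, Kostant's problem}
\subjclass[2020]{Primary 17B35; Secondary 22E46}
\maketitle

\section{Introduction and the main results}

The Capelli identities determine the infinitesimal character of a theta lift.
A finer invariant is its annihilator in the enveloping algebra, and Protsak
\cite{P} introduced a transfer of ideals in order to study it. He proved that
the transfer bounds the annihilator from below, and that in the stable range
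it takes quantizations of nilpotent orbit closures to quantizations. He left
open what happens to other primitive ideals and when the bound is exact. The
purpose of this paper is to answer these questions.

Let $(G,G')$ be an irreducible reductive dual pair of complex groups in
$Sp(W)$, with Lie algebras $\g,\g'$ and defining modules $V,V'$. Either both
groups are general linear (type II), or one is symplectic and the other is a
full orthogonal group (type I). Throughout,
\[
n=\dim V\ \geq\ k=\dim V',\qquad m=n-k,\qquad U=U(\g),\qquad U'=U(\g').
\]
The \emph{stable range} is $n\geq 2k$. There are canonical homomorphisms
$R:U\to\W$ and $L:U'\to\W$ to the Weyl algebra of $W$, with images $\W^{G'}$
and $\W^G$, \cite{H1}. We usually omit them from the notation. The
\emph{transfer} of a two-sided ideal $I'\subset U'$ is
\[
\theta(I')=R^{-1}(I'\W).
\]
Call $I'$ \emph{exceptional} if $G$ is orthogonal, $n=2k$, and $I'$ has finite
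codimension. Our first theorem answers \cite[Question 6.1]{P}.

\begin{theorem}\label{thm:stable}
Let $n\geq 2k$.
\begin{enumerate}
\item[(A)] The transfer of a non-exceptional primitive ideal is primitive.
The transfer of an exceptional primitive ideal is the intersection of two
distinct $G$-conjugate primitive ideals.
\item[(B)] The transfer of a non-exceptional completely prime ideal is
completely prime.
\end{enumerate}
\end{theorem}

This leads to the conjecture of \cite[\S6.3]{P}, a qualitative form of which
is attributed there to Trapa.

\begin{theorem}\label{thm:unitary}
Let $(G_\R,G'_\R)$ be an irreducible real dual pair in the stable range, with
$G'_\R$ the smaller member. Let $\rho'$ be a genuine irreducible admissible
representation of the metaplectic cover of $G'_\R$, and let $\rho$ be its theta
lift. If $G_\R$ is $O(k,k)$, $O^*(2k)$ or $O(2k,\C)$, assume that $\rho'$ is
infinite-dimensional.
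\begin{enumerate}
\item[(A)] If $\rho'$ is unitary, then $\Ann\rho=\theta(\Ann\rho')$.
\item[(B)] If the real pair is of type I, then the full theta lift of
$\rho'$ has annihilator $\theta(\Ann\rho')$, whether or not $\rho'$ is unitary.
\end{enumerate}
\end{theorem}

To go beyond the stable range we need some terminology. Write $\V(M)$ for the
associated variety of a module $M$. The \emph{rank} $\rk J$ of an ideal
$J\subset U$ is the largest rank of a matrix in $\V(U/J)$, and similarly for
$U'$. An ideal $I'\subset U'$ satisfies the \emph{rank condition} if
\begin{equation}\label{eq:rank}
\rk I'\geq 2k-n.
\end{equation}
This is automatic in the stable range. In type II it is the condition under
which \cite[\S6.2]{P} asks whether the transfer still preserves primitive and
completely prime ideals. Let $P^\flat$ denote the intersection of the
$G$-conjugates of an ideal $P\subset U$. Call $P^\flat$ \emph{$G$-primitive}
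if $P$ is primitive, and likewise for $G'$. This differs from primitivity only
for even orthogonal groups.

\begin{definition}
The \emph{saturated transfer} $\tb(I')$ is the largest ideal
$J\supseteq\theta(I')$ with $\dim\V(J/\theta(I'))<\dim\V(U/\theta(I'))$.
\end{definition}

\begin{theorem}\label{thm:bijection}
For all $n\geq k$, the map $\tb$ is an isomorphism of ordered sets from the
$G'$-primitive ideals of $U'$ satisfying \eqref{eq:rank} onto the
$G$-primitive ideals of $U$ of rank $k$ containing $\ker R$. Moreover,
\begin{enumerate}
\item[(A)] if $\V(U'/I')=\cl{\OO'}$, then $\theta(I')$ and $\tb(I')$ have
associated variety $\cl\OO$, where $\OO$ is the Kraft--Procesi lifting of
$\OO'$, and they have the same multiplicity as $I'$;
\item[(B)] $\tb(I')$ is primitive, except possibly when $G$ is orthogonal and
$\rk I'=2k-n$;
\item[(C)] $\tb(P')=\tb(P'^\flat)$ for every primitive ideal $P'$ satisfying
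\eqref{eq:rank}.
\end{enumerate}
\end{theorem}

The next result turns the lower bound of \cite[Theorem 1.3]{P} into an
equality for lifts of full rank. It assumes neither unitarity nor the stable
range.

\begin{theorem}\label{thm:exact}
Let $E$ and $E'$ be simple modules over $\g$ and $\g'$ such that
$E\otimes E'$ is a $(\g\oplus\g')$-quotient of a left $\W$-module. If
$\rk\Ann E=k$, then $\Ann E'$ satisfies \eqref{eq:rank} and
$(\Ann E)^\flat=\tb(\Ann E')$.

In particular, if $n\geq2k$ and $\Ann E'$ is not exceptional, then
$\Ann E=\theta(\Ann E')$ if and only if $\rk\Ann E=k$.
\end{theorem}

It remains to decide whether saturation is needed.

\begin{theorem}\label{thm:equal}
Let $I'$ be a $G'$-primitive ideal satisfying \eqref{eq:rank}. Then
$\theta(I')=\tb(I')$ in each of the following cases:
\begin{enumerate}
\item[(A)] $n\geq 2k-1$;
\item[(B)] the pair is of type II and $n=2k-2$;
\item[(C)] $\gr I'$ is the full ideal of $\cl{\OO'}$. In this case
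$\gr\theta(I')$ is the full ideal of $\cl\OO$.
\end{enumerate}
\end{theorem}

By Moeglin's theorem \cite{Mo}, case (C) includes all completely prime
primitive ideals in type II that satisfy \eqref{eq:rank}. In general, however,
both questions of \cite[\S6.2]{P} beyond the stable range have negative
answers, and the bound in (B) is sharp.

\begin{theorem}\label{thm:counter}
Let $(\g,\g')=(\gl_n,\gl_k)$.
\begin{enumerate}
\item[(A)] If $k+3\leq n\leq 2k-3$, then $U'$ has a primitive ideal satisfying
\eqref{eq:rank} whose transfer is not prime. The smallest such pair is
$(\gl_9,\gl_6)$.
\item[(B)] If $(n,k)=(8,5)$, then $U'$ has a completely prime ideal satisfying
\eqref{eq:rank} whose transfer is not prime.
\end{enumerate}
\end{theorem}

Besides \cite{P}, the closest earlier results are the following. Brylinski
\cite{Br} quantized the Kraft--Procesi construction \cite{KP1,KP2}, obtaining
one ideal for each classical nilpotent orbit closure. Theorem
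\ref{thm:equal}(C) is a small extension of her theorem and of
\cite[Theorem 1.5]{P}. Loke and Ma \cite{LM} computed the associated varieties
and cycles of stable range theta lifts. Their theorems are an essential input
for Theorem \ref{thm:unitary}; the new ingredient is that the transfer is
primitive. The orbits allowed by \eqref{eq:rank} also govern the transfer of
generalized Whittaker models and of associated cycles, see \cite{GZ,Z}.

Our main tool, Lemma \ref{lem:descent}, adapts a finite generation argument
of Losev \cite{Lo}. The proof of Theorem \ref{thm:stable}(B) is an algebraic
version of the mixed model used by Howe and Li \cite{Li}; in type II it is
essentially Conze's embedding \cite{Co}. Theorem \ref{thm:counter}(A) starts
from a simple module for which Kostant's problem has a negative answer, one of
those found by Mackaay, Mazorchuk and Miemietz \cite{MMM}.

\section{Preliminaries}

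\subsection{Moment maps and nilpotent orbits}

We identify $W$, $\g$ and $\g'$ with their duals. A point $w\in W$ is a pair of
maps $x:V'\to V$ and $y:V\to V'$, where $y$ is the adjoint of $x$ in type I.
Up to nonzero scalars, the moment maps are
\[
l(w)=yx\in\g',\qquad r(w)=xy\in\g .
\]
The map $r$ is the quotient by $G'$ onto its image. Let $\Wr$ be the open set
where $r(w)$ has rank $k$, that is, where $x$ is injective and $y$ is
surjective. The group $G'$ acts freely on $\Wr$. Hence $l$ is smooth on $\Wr$,
and $r$ makes $\Wr$ a principal $G'$-bundle over the set of elements of rank
$k$. Condition \eqref{eq:rank} says that $\V(U'/I')$ contains an element of
corank at most $m$. We write $G^\circ$ for the identity component of $G$.

\begin{lemma}\label{lem:fibers}
Let $\xi\in\g'$ have corank $c$.
\begin{enumerate}
\item[(A)] $\dim l^{-1}(\xi)\leq\dim W-\dim\g'+\max_{t\geq0}t(c-m-t)$, with $t$
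an integer. In particular, $l$ is flat over the elements of corank at most
$m+1$.
\item[(B)] $\xi\in l(\Wr)$ if and only if $c\leq m$. In that case
$l^{-1}(\xi)\cap\Wr$ is a single $G$-orbit, dense in $l^{-1}(\xi)$. It is a
single $G^\circ$-orbit unless $G$ is orthogonal and $c=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the part of the fiber where $\dim\ker x=t$. The subspace
$\ker x\subseteq\ker\xi$ depends on $t(c-t)$ parameters. Fix it. In type II,
$x$ and $y$ then depend on $n(k-t)$ and $k(n-k+t)$ parameters. In type I, $x$
is an embedding of $V'/\ker x$ with a prescribed pull-back of the form, and
depends on $n(k-t)-(k-t)(k-t\pm1)/2$ parameters. The total exceeds
$\dim W-\dim\g'$ by $t(c-m-t)$ in type II, and by
$t(c-m-(3t\mp1)/2)\leq t(c-m-t)$ in type I. This proves (A).

If $c\leq m$, the parts with $t>0$ are too small to contain a component of the
fiber. By symmetry, so is the part where $y$ is not surjective. This gives
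density. The description of $l(\Wr)$ and the transitivity are linear algebra in
type II and Witt's theorem in type I. If $G$ is orthogonal and $c<m$, then
$x(V')^\perp$ contains a non-isotropic vector, and the reflection in it fixes
$w$.
\end{proof}

Thus there are bijections between the nilpotent $G'$-orbits $\OO'$ of corank
at most $m$, the $G\times G'$-orbits $\Z\subset\Wr$ lying over nilpotent
elements, and the nilpotent $G$-orbits $\OO$ of rank $k$. They are given by
$\Z=l^{-1}(\OO')\cap\Wr=r^{-1}(\OO)$. We call $(\OO',\Z,\OO)$ a \emph{triple}.
The orbit $\OO$ is the Kraft--Procesi lifting of $\OO'$; its Young diagram has
an extra first column of length $m$.

\begin{prop}[Kraft--Procesi]\label{prop:KP}
For every triple, $l^{-1}(\cl{\OO'})=\cl\Z$. If $\mathfrak p\subset S(\g')$ is
the ideal of $\cl{\OO'}$, then $(S(W)/\mathfrak pS(W))^{G'}=\C[\cl\OO]$.
\end{prop}

\begin{proof}
Since $\g'$ is smooth, every component of $l^{-1}(\cl{\OO'})$ has dimension at
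least $\dim\Z$. Let $\OO''$ lie in the boundary of $\OO'$. Let $c_i$ and
$c_i+\delta_i$ be the column lengths of $\OO'$ and $\OO''$. The partial sums of
the $\delta_i$ are nonnegative, so $\sum c_i\delta_i\geq0$. The centralizer of
an element of $\OO'$ has dimension $\sum c_i^2$ in type II and
$\frac12\sum(c_i^2\pm(-1)^ic_i)$ in type I. Orbits have even dimension, so
\[
\dim\OO'-\dim\OO''\geq\max\bigl(2,\tfrac12\delta_1(\delta_1-1)\bigr)
>\delta_1^2/4 .
\]
Lemma \ref{lem:fibers}(A) now gives $\dim l^{-1}(\OO'')<\dim\Z$. Together with
Lemma \ref{lem:fibers}(B), this proves the first claim.

By \cite[Theorem 3.3]{KP1} and \cite[Theorem 5.3]{KP2}, $\C[\cl\OO]$ is the
scheme-theoretic symplectic reduction at $0$ for the chain of dual pairs on the
images of the powers of an element of $\OO$; see also \cite[\S4]{Br}. Removing
$V$ from the chain gives the same description of $\C[\cl{\OO'}]$. The second
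claim follows by performing the reduction in two stages.
\end{proof}

\subsection{Associated varieties}

Modules are finitely generated, and are right modules unless stated otherwise.
The dimension, codimension and multiplicities of a module are those of its
associated graded module for a good filtration. A module is \emph{pure} if all
its nonzero submodules have the same dimension. We use the following standard
facts for a module $N$ over an enveloping algebra or a Weyl algebra $A$; see
\cite[Appendices III and IV]{Bj} and \cite{Ja,Jo}.

\begin{enumerate}
\item[(V1)] The variety of $\Ext^p_A(N,A)$ lies in $\V(N)$ and has codimension
at least $p$. It contains the components of $\V(N)$ of codimension $p$, and
misses every open set in which $\V(N)$ has codimension greater than $p$.
\item[(V2)] If $N$ is pure of codimension $q$, then $\V(N)$ is equidimensional,
and $\Ext^p_A(N,A)$ has codimension greater than $p$ for all $p>q$.
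\item[(V3)] A Harish-Chandra bimodule has the same variety as its left
annihilator. The variety of a primitive ideal is the closure of one nilpotent
orbit of the connected group. A prime ideal with nilpotent variety is
primitive.
\item[(V4)] Let $J$ be prime, respectively $G$-primitive. Then $U/J$ is pure.
If $K\supsetneq J$ is an ideal, respectively a $G$-stable ideal, then
$\V(K/J)=\V(U/J)$ and $U/K$ has smaller dimension than $U/J$.
\end{enumerate}

\subsection{Equivariant modules over the Weyl algebra}

Let $M$ be a $\W$-module with a compatible rational action of
$G^\circ\times G'$. The formula $\xi u=\xi_M(u)+u\xi$, where $\xi_M$ is the
derivative of the action, defines left actions of $\g$ and $\g'$ commuting with
$\W$. By Hilbert's theorem, each $G'$-isotypic component of $M$ is a
Harish-Chandra $U$-bimodule with variety in $r(\V(M))$. Since $r$ is a principal
bundle on $\Wr$, we have
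\begin{equation}\label{eq:inv}
r^{-1}(\V(M^{G'}))\cap\Wr=\V(M)\cap\Wr,\qquad
\mult_\OO M^{G'}=\mult_\Z M .
\end{equation}
The second equality holds for any triple with $\Z$ open in $\V(M)$.

Let $X$ be a $U'$-module. The spectral sequence of a filtered free resolution
of $X$ shows that $\V(\Tor_j^{U'}(X,\W))\subseteq l^{-1}(\V(X))$. It also shows
that, on an open set $\Omega\subseteq W$ where $l$ is flat,
\begin{equation}\label{eq:flat}
\gr(X\otimes_{U'}\W)|_\Omega=(l^*\gr X)|_\Omega,\qquad
\V(\Tor_j^{U'}(X,\W))\cap\Omega=\emptyset\quad(j>0).
\end{equation}
If $I'$ is $G'$-stable, then $(\W/I'\W)^{G'}=U/\theta(I')$. In particular,
$\theta$ is additive on $G'$-stable ideals.

The next lemma gives weaker conclusions than \eqref{eq:flat}, but does not need
flatness.

\begin{lemma}\label{lem:acyclic}
Let $X$ be a $U'$-module, $X^{(i)}=\Ext^i_{U'}(X,U')$, and let
$\Omega\subseteq W$ be open. Let $d_i$ be the codimension of
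$l^{-1}(\V(X^{(i)}))\cap\Omega$, infinite if this set is empty.
\begin{enumerate}
\item[(A)] If $d_i\geq i$ for all $i$, then $\V(\Tor_j^{U'}(X,\W))$ misses
$\Omega$ for all $j>0$.
\item[(B)] If in addition $d_i>i$ for all $i>q$, then every submodule of
$X\otimes_{U'}\W$ of codimension greater than $q$ has variety disjoint from
$\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=X\otimes^L_{U'}\W$ and
$C^*=\RHom_\W(C,\W)=\W\otimes^L_{U'}\RHom_{U'}(X,U')$. Then
\[
\V(H^j(C^*))\subseteq\bigcup_{i\geq j}l^{-1}(\V(X^{(i)})),
\]
and this set has codimension at least $j$ in $\Omega$. Consider the biduality
spectral sequence $\Ext^p_\W(H^j(C^*),\W)\Rightarrow H^{p-j}(C)$. By (V1), the
terms with $p<j$ have variety disjoint from $\Omega$. This proves (A).

Let $T\subseteq M=X\otimes_{U'}\W$, and let $Y$ be a component of $\V(T)$ of
codimension $p>q$ that meets $\Omega$. Apply (V1) to the exact sequence
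\[
\Ext^p(M,\W)\to\Ext^p(T,\W)\to\Ext^{p+1}(M/T,\W).
\]
It gives $Y\subseteq\V(\Ext^p(M,\W))$. By (A), the last variety agrees on
$\Omega$ with $\V(H^p(C^*))$, which has codimension greater than $p$ there. This
contradiction proves (B).
\end{proof}

\section{Transfer of primitive and completely prime ideals}

\subsection{Descent to the smaller member}

Fix a triple $(\OO',\Z,\OO)$. Let $\Gamma$ be $G$ or $G^\circ$, and assume that
$\Gamma$ is transitive on the fibers of $\Z\to\OO'$.

\begin{lemma}\label{lem:descent}
Let $N$ be the quotient of $\W$ by a $\Gamma\times G'$-stable right ideal, and
suppose that $\Z$ is an open subset of $\V(N)$. Let $N_1$ be the quotient of $N$
by the largest submodule whose variety misses $\Z$, and let $K$ be the kernel of
$U'\to N_1$. Then $K$ is a $G'$-stable two-sided ideal, and
\[
\V(U'/K)=\cl{\OO'},\qquad \mult_{\OO'}U'/K\leq\mult_\Z N .
\]
\end{lemma}

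\begin{proof}
The right ideal $K$ is $G'$-stable, hence two-sided. We have
$\Z\subseteq\V(N_1)\subseteq l^{-1}(\V(U'/K))$, so $\V(U'/K)$ contains $\OO'$.

Let $\Omega$ be the complement of $\V(N)\setminus\Z$ in $W$. It is open, conical
and $\Gamma\times G'$-stable. Microlocalization, \cite[\S1]{Gi}, gives a module
$N(\Omega)$ with a separated filtration whose associated graded module embeds in
$H^0(\Omega,\gr N)$. The kernel of $N\to N(\Omega)$ is the largest submodule
whose variety misses $\Omega$, so $N_1\subseteq N(\Omega)$. The construction is
equivariant, and the image of $U'$ is fixed by $\Gamma$. We obtain a separated
filtration on $U'/K$ with
\[
\gr(U'/K)\subseteq H^0(\Omega,\gr N)^\Gamma .
\]

The sheaf $\gr N|_\Omega$ has a finite filtration by equivariant vector bundles
$F$ on the orbit $\Z$, of total rank $\mult_\Z N$. By transitivity,
$H^0(\Z,F)^\Gamma$ is the space of sections of an equivariant bundle on $\OO'$.
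The fiber of this bundle at $l(w)$ is the space of $\Gamma_w$-invariants in
$F_w$, so its rank is at most that of $F$. The boundary of $\OO'$ has
codimension at least two, so the sections form a finitely generated
$S(\g')$-module.

Therefore $\gr(U'/K)$ is finitely generated and supported on $\cl{\OO'}$, with
multiplicity at most $\mult_\Z N$. In particular it is bounded below in degree.
Since the filtration is separated, it is good, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bijection}]
Let $I'$ be $G'$-primitive with variety $\cl{\OO'}$, where $(\OO',\Z,\OO)$ is a
triple. Put $M=\W/I'\W$ and $\mu=\mult_{\OO'}U'/I'$. By Proposition
\ref{prop:KP} and \eqref{eq:flat}, $\V(M)=\cl\Z$ and $\mult_\Z M=\mu$. By
\eqref{eq:inv}, $U/\theta(I')$ has variety $\cl\OO$ and multiplicity $\mu$. This
proves (A).

\emph{Primitivity.} Take $\Gamma=G$ if $G$ is orthogonal and $\rk I'=2k-n$, and
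$\Gamma=G^\circ$ otherwise. By Lemma \ref{lem:fibers}(B), $\Gamma$ is transitive
on the fibers. Some minimal prime $P$ over $\theta(I')$ has a component of $\OO$
in its variety, and $P$ is primitive by (V3). Let $J$ be the intersection of the
$\Gamma$-conjugates of $P$, so that $\V(U/J)=\cl\OO$.

Put $N=\W/(I'\W+J\W)$. Then $N^{G'}=U/J$, and
$\Z\subseteq\V(N)\subseteq\cl\Z$. Lemma \ref{lem:descent} gives a $G'$-stable
ideal $K\supseteq I'$ with variety $\cl{\OO'}$. By (V4), $K=I'$. Hence
\[
\mu\leq\mult_\Z N=\mult_\OO U/J\leq\mult_\OO U/\theta(I')=\mu .
\]
So $J/\theta(I')$ has smaller dimension than $\OO$, that is,
$J\subseteq\tb(I')$. Both ideals have variety $\cl\OO$, so $J=\tb(I')$ by (V4).
As $\tb(I')$ is $G$-stable, it is $G$-primitive, and (B) holds.

\emph{Order.} Let $T\subseteq M$ be the submodule generated by
$\tb(I')/\theta(I')$, so that $T^{G'}=\tb(I')/\theta(I')$. By \eqref{eq:inv},
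$\V(T)$ misses $\Z$. Thus
\begin{equation}\label{eq:T}
\text{$T$ has codimension greater than $q$, the codimension of $\OO'$ in $\g'$.}
\end{equation}
The module $U'/I'$ is pure and $l$ is smooth on $\Wr$. By (V2) and Lemma
\ref{lem:acyclic}(B), $\V(T)$ misses $\Wr$. So the variety of
$\tb(I')/\theta(I')$ has no element of rank $k$.

Suppose that $I'_1\subseteq I'_2$ both satisfy \eqref{eq:rank}. The image of
$\tb(I_1')$ in $U/\tb(I'_2)$ is a quotient of $\tb(I'_1)/\theta(I_1')$, so it
vanishes by (V4). Conversely, suppose that $\tb(I_1')\subseteq\tb(I_2')$. Then
$\theta(I_1'+I_2')\subseteq\tb(I_2')$, so the variety of $I_1'+I_2'$ contains
that of $I_2'$. By (V4), $I_1'\subseteq I_2'$. Thus $\tb$ is an order embedding.

\emph{Surjectivity.} Let $J\supseteq\ker R$ be $G$-primitive of rank $k$, with
variety $\cl\OO$, and let $(\OO',\Z,\OO)$ be the corresponding triple. Put
$N=\W/J\W$. By \eqref{eq:inv}, $\Z$ is open in $\V(N)$. Apply Lemma
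\ref{lem:descent} with $\Gamma=G$. By (V4), $N_1^{G'}=N^{G'}=U/J$, so
$\theta(K)\subseteq J$. As in the proof of (A), $U/\theta(K)$ has variety
$\cl\OO$, and
\[
\mult_\OO U/\theta(K)=\mult_{\OO'}U'/K\leq\mult_\Z N=\mult_\OO U/J .
\]
So $J/\theta(K)$ has smaller dimension than $\OO$. Choose a $G'$-primitive ideal
$I'\supseteq K$ with variety $\cl{\OO'}$. The image of $J$ in $U/\tb(I')$ is a
quotient of $J/\theta(K)$, so it is zero. Hence $J\subseteq\tb(I')$, and
equality holds by (V4).

\emph{Proof of \textup{(C)}.} Suppose that $P'$ has a $G'$-conjugate
$P''\neq P'$. Then $\theta(P')=\theta(P'')$. So $\theta(P')/\theta(P'^\flat)$
lies in the kernel of
\[
\W/P'^\flat\W\to\W/P'\W\oplus\W/P''\W .
\]
This kernel is a quotient of $\Tor_1^{U'}(U'/(P'+P''),\W)$, whose variety misses
$\Wr$ by \eqref{eq:flat}. Therefore
\begin{equation}\label{eq:sandwich}
\theta(P'^\flat)\subseteq\theta(P')\subseteq\tb(P'^\flat),
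\end{equation}
and (C) follows.
\end{proof}

\subsection{When saturation is unnecessary}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Put $X=U'/I'$. For (A) and (B), by \eqref{eq:T} it suffices to check the
hypotheses of Lemma \ref{lem:acyclic}(B) with $\Omega=W$.

(A) Here $k\leq m+1$, so $l$ is flat by Lemma \ref{lem:fibers}(A). The
hypotheses follow from (V1) and (V2).

(B) Here $k=m+2$. The map $l$ is flat over $\g'\setminus\{0\}$, and $l^{-1}(0)$
has codimension at least $k^2-1$. The orbit $\OO'$ is nonzero, so
$q\leq k^2-2$. By (V1) and (V2), the hypotheses hold for $i<k^2-1$, the module
$X^{(k^2)}$ is zero, and $X^{(k^2-1)}$ is finite-dimensional. We show that the
last module is zero too.

Suppose not. Then $\Ext^{k^2-1}_{U'}(X,F)=F\otimes_{U'}X^{(k^2-1)}$ is nonzero
for some finite-dimensional simple module $F$. By Poincar\'e duality,
$\Ext^1_{U'}(F,X)$ is nonzero and finite-dimensional. In particular $F$ and $X$
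have the same central character. Let $\mm=\Ann F$, and consider the bimodule
$H=\Hom_{U'}(\mm,X)$ of right module maps. It contains $X$, and
$H/X=\Ext^1_{U'}(U'/\mm,X)$ is nonzero and finite-dimensional. The left action
on $H/X$ factors through $U'/I'$. So $I'\subset\mm$, and $H/X$ is a bimodule over
the matrix algebra $U'/\mm$. It therefore has a nonzero $\g'$-invariant. As $H$
is semisimple for the adjoint action, $\dim H^{\g'}\geq2$.

On the other hand, an element of $H^{\g'}$ is a bimodule map $\phi:\mm\to X$.
We have $\mm\phi(I')=\phi(\mm)I'=0$, so $\phi(I')=0$ because $X$ is prime. The
bimodule $X$ has a simple socle, and $\phi$ acts on it by a scalar. Subtract
that multiple of the inclusion $\mm/I'\subset X$. The difference has image of
smaller dimension than $X$, so it is zero. Hence $\dim H^{\g'}=1$, a
contradiction.

(C) By Proposition \ref{prop:KP}, $\gr(U/\theta(I'))$ is a quotient of
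$\C[\cl\OO]$. By Theorem \ref{thm:bijection}(A), its support is all of $\cl\OO$.
So it equals $\C[\cl\OO]$, which has no nonzero ideal of smaller dimension.
\end{proof}

\subsection{The stable range}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
(A) Let $P'$ be primitive. By Theorem \ref{thm:equal}(A) and
\eqref{eq:sandwich}, $\theta(P')=\tb(P'^\flat)$. If $P'$ is not exceptional,
this ideal is primitive by Theorem \ref{thm:bijection}(B). If $P'$ is
exceptional, then $\OO$ has the very even Jordan type $(2^k)$, so $\cl\OO$ is
reducible. The $G$-primitive ideal $\theta(P')$ is then not primitive, by (V3).

(B) Let $I'$ be completely prime and not exceptional. Choose a subspace
$V_+\subset V$ of dimension $k$, isotropic in type I, and put $Q=\Hom(V',V_+)$.
There are $G'$-stable decompositions $W=T^*Q\oplus W_0$ and
$\W=D(Q)\otimes\W_0$, where $\W_0$ is the Weyl algebra of $W_0$. The group $G'$
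acts freely on the open set $Q^\times\subset Q$ of isomorphisms.

We claim that $M=\W/I'\W$ is torsion-free over $\C[Q]$. Let $Y$ be a component
of $\V(U'/I')$, and let $q$ be its codimension. By Lemma \ref{lem:fibers}, $l$ is
flat, and its fiber over a general point of $Y$ is irreducible. This is where we
use that $I'$ is not exceptional. So $l^{-1}(Y)$ is irreducible. It dominates
$Q$, because freeness makes the moment map $T^*_pQ\to\g'$ surjective for
$p\in Q^\times$. Now suppose that $uf=0$, with $u\in M$ and $0\neq f\in\C[Q]$.
The symbol of $f$ vanishes on $\V(u\W)$, so $u\W$ has codimension greater than
$q$. Lemma \ref{lem:acyclic}(B) gives $u=0$, as claimed.

Write $H$ for the identity component of $G'$. Choose a smooth irreducible
affine subvariety $S\subset Q^\times$ such that $H\times S\to Q$ is \'etale. Put
$\W^\sharp=D(H\times S)\otimes\W_0\supset\W$. By the claim, $M$ embeds in
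\[
M\otimes_{\C[Q]}\C[H\times S]=\W^\sharp/I'\W^\sharp .
\]
Inside $\W^\sharp$, the functions $\C[H]$ and the elements of $L(\g')$ generate a
copy of $D(H)$. It commutes with $D(S)$ and with
$(\C[H]\otimes\W_0)^H\cong\W_0$, and $\W^\sharp$ is the tensor product of these
three subalgebras. Moreover $D(H)=U'\otimes\C[H]$. Evaluation at the identity
identifies $D(H)^H$ with $U'^{\mathrm{op}}$, and $(I'D(H))^H$ with $I'$. Taking
$H$-invariants, we obtain an embedding of algebras
\[
U/\theta(I')\hookrightarrow(U'/I')^{\mathrm{op}}\otimes D(S)\otimes\W_0 .
\]
The associated graded algebra of $D(S)\otimes\W_0$ is the coordinate ring of an
irreducible variety. Its tensor product with any domain over $\C$ is a domain.
Hence $U/\theta(I')$ is a domain.
\end{proof}

\section{Transfers that are not prime}

In this section $(G,G')=(GL_n,GL_k)$ and $1\leq m\leq k-2$. Let $\s=\fsl_k$, and
let $z\in\g'$ be the identity matrix. The element $L(z)$ is the image of a
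scalar matrix in $\g$. We consider Harish-Chandra $U(\s)$-bimodules whose adjoint
action integrates to $PGL_k$. For such a bimodule $B$ and $a\in\C$, let $B_a$ be
$B$ with $z$ acting by $a$ on both sides. Let $\OO''\subset\s$ be the orbit of
Jordan type $(k-m-1,1^{m+1})$. It has corank $m+2$.

\subsection{An obstruction}

\begin{prop}\label{prop:obstruction}
Let $X=U(\s)/I_0$ be contained in a Harish-Chandra bimodule $X_1$, and put
$C=X_1/X$. Assume that
\begin{enumerate}
\item[(i)] $X_1$ is pure, and the matrices of corank greater than $m$ form a
subset of $\V(X_1)$ of smaller dimension;
\item[(ii)] $\V(C)=\cl{\OO''}$;
\item[(iii)] $C$ has a subquotient $B$ with $\V(B)=\cl{\OO''}$, generated by an
irreducible $G'$-module whose highest weight has at most $m$ positive and at
most $m$ negative coordinates.
\end{enumerate}
Then, for some $a\in\C$, the ideal $I'=(I_0,z-a)$ of $U'$ satisfies
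\eqref{eq:rank} and $\theta(I')$ is not prime.
\end{prop}

\begin{proof}
By (i) and (ii), $I'$ satisfies \eqref{eq:rank} for every $a$. Hence
$\rk\theta(I')=k$, by \eqref{eq:flat} and \eqref{eq:inv}. We will find a nonzero
ideal of $U/\theta(I')$ whose variety has no element of rank $k$. By (V4), this
is enough.

\emph{Step 1.} Let $\Omega\subset W$ be the open set where $r(w)$ has rank at
least $k-1$. An element of $\g'$ kills $w=(x,y)$ exactly when it factors through
a map $V'/\im y\to\ker x$. If $w\in\Omega$ and such an element is nonzero, then
$V'=\im y\oplus\ker x$ and $\dim\ker x=1$. The element is then a multiple of the
projection onto $\ker x$, so it is not in $\s$. Thus the moment map
$l_0:W\to\s$ is smooth on $\Omega$. It follows that, for $Y\subset\s$, the
codimension of $l^{-1}(Y)\cap\Omega$ is at least that of $Y$ in $\g'$ minus one.

Apply Lemma \ref{lem:acyclic}(A) to $(X_1)_a$, and let $q$ be the codimension of
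this module. For $i>q$, the inequality $d_i\geq i$ follows from (V2) and the
last sentence. For $i=q$, it follows from that sentence, (i) and Lemma
\ref{lem:fibers}(A). Therefore
\begin{equation}\label{eq:tor}
\V\bigl(\Tor_1^{U'}((X_1)_a,\W)\bigr)\cap\Omega=\emptyset
\qquad\text{for all }a .
\end{equation}

\emph{Step 2.} Write $V'=V_1\oplus\C v$, and let $\xi=\xi_1\oplus0\in\OO''$. The
corank of $\xi_1$ is $m+1=n-\dim V_1$. By Lemma \ref{lem:fibers}(B) for the pair
$(GL(V),GL(V_1))$, there is a point $w$ with $l(w)=\xi$, $\ker x=\C v$ and
$\im y=V_1$. The element $e=r(w)$ has rank $k-1$, and its column lengths are
$(m+1,m+1,1^{k-m-2})$. The stabilizer of $w$ in $G'$ is $H=GL(\C v)$. All
stabilizers on $r^{-1}(e)\subset\Omega$ have dimension at most one, so the orbit
$G'w$ is closed.

Put $N=(C\otimes_{U(\s)}\W)^{G'}$. We claim that $e\in\V(N)$. Formula
\eqref{eq:flat} holds for $l_0$ on $\Omega$, so it suffices to prove this with
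$B$ in place of $C$. The fiber of $\gr(B\otimes_{U(\s)}\W)$ at $w$ is the fiber
of $\gr B$ at $\xi$. Restriction to the closed orbit $G'w$ is surjective on
invariants. So we only need a nonzero $H$-fixed vector in this fiber.

Filter $B$ using the generating $G'$-module in (iii), of highest weight
$(a_1,\dots,a_k)$. The fiber is then a nonzero quotient of that module,
equivariantly for the centralizer of $\xi$. The centralizer contains a standard
subgroup $GL_{m+1}\supset H$. By the interlacing rule, each irreducible
$GL_{m+1}$-constituent has highest weight $(b_1,\dots,b_{m+1})$ with
\[
b_1\geq a_{k-m}\geq0\geq a_{m+1}\geq b_{m+1}.
\]
Every integer between $b_{m+1}$ and $b_1$ is a weight of $H$ on this
constituent. In particular $0$ is, and the claim follows.

\emph{Step 3.} We have $\V(N)\subseteq r(l_0^{-1}(\cl{\OO''}))$. A non-nilpotent
element of this set is conjugate to $(t+\eta)\oplus0$, with $t\in\C^\times$ and
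$\eta\in\cl{\OO''}$. Such elements form a set of dimension
\[
1+\dim\OO''+2km=1+n^2-m^2-(m+2)^2-(k-m-2)=\dim Ge-1 .
\]

Let $N'$ be the quotient of $N$ by its $\C[z]$-torsion. Suppose that
$\dim\V(N')\geq\dim Ge$. Let $N''$ be the quotient of $N'$ by its largest
submodule of smaller dimension. By (V2) and the count above, $\V(N'')$ is
nilpotent. So the $G$-isotypic components of $N''$ are finite-dimensional, and
$N''$ is killed by a nonzero polynomial $f(z)$. Then $N'\cong f(z)N'$ has smaller
dimension than $N'$, which is absurd.

Hence $e\notin\V(N')$, and $e$ lies in the variety of the torsion of $N$.
Consequently there is $a\in\C$ such that $e$ lies in the variety of the kernel
of $z-a$ on $N$.

\emph{Step 4.} The complex $C_a\otimes^L_{U'}\W$ is the cone of $z-a$ on
$C\otimes^L_{U(\s)}\W$. So $\Tor_1^{U'}(C_a,\W)^{G'}$ maps onto the kernel found
in Step 3, and its variety contains $e$. Consider the exact sequence
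\[
\Tor_1^{U'}((X_1)_a,\W)^{G'}\to\Tor_1^{U'}(C_a,\W)^{G'}\to U/\theta(I').
\]
By \eqref{eq:tor}, the variety of the first term does not contain $e$. So the
image of the second map is a nonzero ideal. By \eqref{eq:flat} on $\Wr$, its
variety has no element of rank $k$.
\end{proof}

\subsection{A primitive ideal}

Assume that $m\geq3$ and $p:=m+3\leq k$. Fix a regular dominant weight $\lambda$
of $\s$ whose integral Weyl group is the standard subgroup $S_p\subseteq S_k$.
For $\sigma\in S_p$, let $\sM(\sigma)$ and $\sL(\sigma)$ be the Verma module and
the simple module with $\rho$-shifted highest weight $\sigma\lambda$. Let
$\Phi_\sigma$ be the indecomposable projective functor taking $\sM(1)$ to the
projective cover of $\sL(\sigma)$, and write $\Phi_i=\Phi_{s_i}$. We use the
following facts; see \cite{BG,Ja}, and \cite{V1} for (O3).

\begin{enumerate}
\item[(O1)] The ideals $\Ann\sL(\sigma)$ are classified by the recording
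tableaux of the $\sigma$, hence by involutions. The columns of the associated
orbit are the rows of the tableau, together with $k-p$ columns of length one.
We have $\Phi_\sigma\sL(\tau)\neq0$ if and only if
$\Ann\sL(\tau)\subseteq\Ann\sL(\sigma^{-1})$. In particular,
$\Phi_i\sL(\tau)\neq0$ if and only if $\tau(i)>\tau(i+1)$, that is, $i$ is a
descent of $\tau$.
\item[(O2)] The $\Phi_i$ are exact and self-adjoint, satisfy
$\Phi_i^2\cong\Phi_i^{\oplus2}$, and commute for non-adjacent indices. If
$\sigma=s_{i_1}\cdots s_{i_j}$ is reduced, then $\Phi_\sigma$ is a summand of
$\Phi_{i_j}\cdots\Phi_{i_1}$. The two are equal if the indices are distinct. For
a set $S$ of pairwise non-adjacent descents of $\tau$, the module
$\prod_{i\in S}\Phi_i\,\sL(\tau)$ has simple top $\sL(\tau)$.
\item[(O3)] Let $|i-j|=1$, with $i$ a descent of $\tau$ and $j$ not. Exactly one
element $\tau^*\in\{\tau s_i,\tau s_j\}$ has $j$ but not $i$ as a descent, and
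$\Phi_j\Phi_i\sL(\tau)\cong\Phi_j\sL(\tau^*)$.
\item[(O4)] The functor $B\mapsto B\otimes_{U(\s)}\sM(1)$ is an equivalence from
the Harish-Chandra bimodules with the right central character of $\sM(1)$ onto
category $\OO$ with weights in the root lattice coset of those of $\sM(1)$. The
simple bimodule $B_\sigma$ corresponding to $\sL(\sigma)$ has annihilators
$\Ann\sL(\sigma)$ and $\Ann\sL(\sigma^{-1})$. It is generated by an irreducible
$G'$-module with extremal weight $\pm(\sigma\lambda-\lambda)$. For a simple
module $\sL$ in this block, the ad-finite linear endomorphisms of $\sL$ form a
Harish-Chandra bimodule. It contains $B_\sigma$ with multiplicity
$\dim\Hom(\Phi_\sigma\sL,\sL)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:counter}\textup{(A)}]
The inequalities $k+3\leq n\leq2k-3$ say that $m\geq3$ and $p\leq k$. In one-line
notation, with $7,\dots,p$ fixed, let
\[
d=351624=s_2s_4s_1s_3s_5s_2s_4 .
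\]
This is an involution with descents $2,4$, and its tableau has shape $(m,3)$.
Put $\sL=\sL(d)$, $I_0=\Ann\sL$ and $X=U(\s)/I_0$. Let $X_1$ be the bimodule of
ad-finite endomorphisms of $\sL$. Every ideal $(I_0,z-a)$ is primitive, so it
suffices to check the hypotheses of Proposition \ref{prop:obstruction}.

A nonzero sub-bimodule $T\subseteq X_1$ satisfies $T\sL=\sL$, so its left
annihilator is $I_0$. The largest right submodule of $X_1$ of smaller dimension
is a sub-bimodule, so it is zero by (V3). Thus $X_1$ is pure. Its variety is the
closure of an orbit of corank $m$, which gives (i).

From (O3) we obtain
\begin{gather}
\Phi_3\Phi_2\sL\cong\Phi_3\sL(356124)\cong\Phi_3\Phi_4\sL,\label{eq:k1}\\
\Phi_5\Phi_4\sL\cong\Phi_5\sL(351264),\qquad
\Phi_1\Phi_2\sL(351264)\cong\Phi_1\sL(315264).\label{eq:k2}
\end{gather}

We first list the primitive ideals containing $I_0$. They correspond to the
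involutions $\tau$ with $\Phi_\tau\sL\neq0$. By the closure order on orbits, such
a $\tau$ has shape $(p-j,j)$ with $j\leq3$, and $j=3$ forces $\tau=d$. Its
descents lie in $\{2,4\}$. For $j=2$ this leaves the tableaux with second rows
$\{3,5\}$, $\{3,4\}$ and $\{5,6\}$, that is,
\[
\tau=s_2s_4,\qquad s_2s_1s_3s_2,\qquad s_4s_3s_5s_4 .
\]
The only descent of $356124$ is $3$. So \eqref{eq:k1} gives
$\Phi_1\Phi_3\Phi_2\sL=0=\Phi_5\Phi_3\Phi_4\sL$, which excludes the last two.
Hence the only possible composition factors of $X_1$ with $j\geq2$ are $B_d$ and
$B_{s_2s_4}$.

Both occur in $X$, as the socles of its quotients by the corresponding primitive
ideals. We show that each occurs only once in $X_1$. For $B_{s_2s_4}$ this follows
from (O2) and (O4). For $B_d$, put $\Psi=\Phi_1\Phi_3\Phi_5$,
$A=\Phi_2\Phi_4\sL$ and $A'=\sL(315264)$. The multiplicity is at most
\[
\dim\Hom(\Phi_2\Phi_4\Psi A,\sL)=\dim\Hom(\Psi A,A)=\tfrac18\dim\End(\Psi A).
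\]
By \eqref{eq:k2}, $\Psi A\cong\Psi A'$. So this number equals
$\dim\Hom(\Psi A',A')=1$. Therefore all composition factors of $C=X_1/X$ have
$j\leq1$, and $\V(C)\subseteq\cl{\OO''}$.

Now let $\sigma=s_4s_3s_2$. It has shape $(p-1,1)$, so
$\V(B_\sigma)=\cl{\OO''}$. By \eqref{eq:k1},
\[
\Hom(\Phi_\sigma\sL,\sL)^{\oplus2}
\cong\Hom(\Phi_3\Phi_4\sL,\Phi_3\Phi_2\sL)\neq0 .
\]
So $B_\sigma$ occurs in $X_1$. We claim that it does not occur in $X$, that is,
$\sL(\sigma)$ does not occur in $\sM(1)/I_0\sM(1)$. The element $\sigma$ is a
product of distinct simple reflections, so $\sL(\sigma)$ occurs exactly once in
$\sM(1)$. Since $\sigma\geq s_3$, it occurs in the submodule $\sM(s_3)$. The top
$\sL(s_3)$ of this submodule is not killed by $I_0$, because $\Phi_3\sL=0$. Hence
$\sM(s_3)\subseteq I_0\sM(1)$, which proves the claim.

Thus $B_\sigma$ is a composition factor of $C$, and (ii) holds. The weight
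$\sigma\lambda-\lambda$ has four nonzero coordinates, with sum zero. At most
$3\leq m$ of them have the same sign, and (iii) holds.
\end{proof}

\subsection{A completely prime ideal}

\begin{proof}[Proof of Theorem \ref{thm:counter}\textup{(B)}]
Here $k=5$, $m=3$ and $\OO''=\{0\}$. We use the auxiliary pair $(\gl_5,\gl_2)$.
It acts on $5\times2$ matrices by $E_{ij}=\sum_ax_{ia}\partial_{ja}$ and
$E'_{ab}=\sum_ix_{ia}\partial_{ib}$, up to scalar shifts that do not affect
$\fsl_5$ or $\fsl_2$. Let $X_1$ be the quotient of $U(\gl_5)$ by the transfer of
the ideal $\fsl_2U(\gl_2)$. It is a domain by Theorem \ref{thm:stable}(B). Let
$X=U(\s)/I_0$ be the image of $U(\s)$ in $X_1$. Every ideal $(I_0,z-a)$ is then
completely prime.

Put $\mathbf E=(E_{ij})$ and $t=-\frac12\tr\mathbf E$. The operators
$E'_{ab}+t\delta_{ab}$ lie in $\fsl_2$. As in \cite[\S4.1]{P}, direct computation
gives
\[
\sum_{a,b}(E'_{ab}+t\delta_{ab})x_{ib}\partial_{ja}
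=(\mathbf E^2+(t-3)\mathbf E)_{ij}.
\]
So the right side vanishes in $X_1$. For the traceless matrix
$\mathbf F=\mathbf E+2t/5$ this relation reads
\[
\mathbf F^2+(t/5-3)\mathbf F=\tfrac6{25}\,t(t-5).
\]
Its trace shows that $t(t-5)\in X$, and then its entries show that
$t\s\subset X$. Hence $X_1=X+\C t$.

The algebra $X_1$ acts on the $\fsl_2$-coinvariants of any left module over the
auxiliary Weyl algebra. The constant function and the delta function at the
origin give two characters of $X_1$. Both vanish on $\s$, and they send $t$ to
$0$ and to $5$. So $t\notin X$. Thus $C=X_1/X$ is the trivial bimodule, and (ii)
and (iii) of Proposition \ref{prop:obstruction} hold.

Since $X_1$ is a domain, it is pure over $U(\s)$. The algebra $X$ maps onto
$X_1/tX_1$, which is the quotient by the transfer of a character of $\gl_2$. So
$\V(X_1)$ contains the orbit of type $(2,2,1)$, of dimension $12$. The elements
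of $\s$ of corank greater than $3$ form a set of dimension $8$. This gives (i).
\end{proof}

\section{Annihilators under the Howe duality}

\subsection{Lifts of full rank}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write $E\otimes E'=\mathcal A/\mathcal A_0$, where $\mathcal A$ is a left
$\W$-module. Put $P=\Ann E$ and $P'=\Ann E'$. As in \cite[\S5.1]{P}, consider the
right ideal
\[
\mathcal I=\{u\in\W: u\mathcal A\subseteq\mathcal A_0\}.
\]
Its preimages in $U$ and $U'$ are $P$ and $P'$. It is stable under left
multiplication by $U$ and $U'$, and hence under the identity component of
$G\times G'$. Let $N$ be the quotient of $\W$ by the intersection of the
$G\times G'$-conjugates of $\mathcal I$. Then $N^{G'}=U/P^\flat$, and the kernel
of $U'\to N$ is $P'^\flat$. In particular $\theta(P'^\flat)\subseteq P^\flat$.

Suppose that $\rk P=k$, and let $(\OO',\Z,\OO)$ be the triple with
$\V(U/P^\flat)=\cl\OO$. By \eqref{eq:inv}, $\Z$ is open in $\V(N)$. Let $T$ be
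the largest submodule of $N$ whose variety misses $\Z$. We show that $T=0$.

If $T\neq0$, then by equivariance $T$ has nonzero image in
$\W/\mathcal I\subseteq\Hom(\mathcal A,E\otimes E')$. So the left annihilator of
$T$ in $U$ kills a nonzero $\g$-submodule of $E\otimes E'$. It therefore lies in
$P$, and, being $G$-stable, in $P^\flat$. On the other hand, $T$ is generated
over $\W$ by finitely many $G'$-isotypic components. Their sum is a
Harish-Chandra bimodule with the same left annihilator as $T$, and with variety
in $r(\V(T))$. By (V3), $\OO\subseteq r(\V(T))$. This is impossible, since
$r^{-1}(\OO)=\Z$.

So $N_1=N$ in Lemma \ref{lem:descent}, and the lemma gives
$\V(U'/P'^\flat)=\cl{\OO'}$. Thus $P'$ satisfies \eqref{eq:rank}. The image of
$\tb(P'^\flat)$ in $U/P^\flat$ has smaller dimension than $\OO$, so
$\tb(P'^\flat)\subseteq P^\flat$. Both ideals are $G$-primitive with variety
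$\cl\OO$, so they are equal. Theorem \ref{thm:bijection}(C) completes the proof of
the first statement.

In the stable range, if $P'$ is not exceptional, $\theta(P')=\tb(P')$ is
primitive of rank $k$. The second statement follows.
\end{proof}

\subsection{Real dual pairs}

For a real pair of type I, the stable range means that the form defining $G_\R$
has Witt index at least the dimension of the space defining $G'_\R$. For
$(GL_a(D),GL_b(D))$ it means $a\geq2b$. The complexified pair is either
irreducible or a product of two copies of an irreducible pair. In both cases
$n\geq2k$.

The full theta lift $\Theta(\rho')$ is defined by the condition that
$\Theta(\rho')\otimes\rho'$ is the maximal $\rho'$-isotypic quotient of the
oscillator representation, \cite{H2}. We use two results of Loke and Ma on real
pairs of type I in the stable range, under the assumption on $\rho'$ in Theorem
\ref{thm:unitary}.
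\begin{itemize}
\item The variety of $\Ann\Theta(\rho')$ is the Kraft--Procesi lifting of the
variety of $\Ann\rho'$, \cite[Corollary E]{LM}.
\item If $\rho'$ is unitary, then $\Theta(\rho')=\rho$, \cite[Theorem A]{LM}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Let $P'$ be the annihilator of a simple $\g'$-summand of $\rho'$. Then
$P'^\flat\subseteq\Ann\rho'$, and $P'$ is not exceptional. By Theorem
\ref{thm:stable}(A) and \eqref{eq:sandwich}, $J=\theta(P'^\flat)$ is primitive.
This remains true for a product of two pairs. Indeed, primitive ideals of a
product are generated by pairs of primitive ideals, and their transfer is
computed factor by factor. The proof of the lower bound in \cite{P} gives
\[
J\subseteq\theta(\Ann\rho')\subseteq\Ann\Theta(\rho')\subseteq\Ann\rho .
\]
By (V4), a term of this chain equals $J$ as soon as its variety has the same
dimension as that of $J$. For real pairs of type I, both (A) and (B) now follow
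from Theorem \ref{thm:bijection}(A) and the two results above.

Let the pair be $(GL_a(D),GL_b(D))$, with $\rho'$ unitary. Use the Schr\"odinger
model on $a\times b$ matrices, and integrate against $\rho'$ along the
$GL_b(D)$-orbits of matrices of rank $b$. The integral converges, because
$a\geq2b$ and the matrix coefficients of $\rho'$ are bounded. It shows that $\rho$
is a constituent of a representation unitarily induced from
$GL_b(D)\times GL_{a-b}(D)$. Up to unitary characters, the inducing
representation is $\rho'$ or its dual. This induced representation is
irreducible, \cite{V2}. So the variety of $\Ann\rho$ has the dimension of the
orbit induced from $\OO'\times\{0\}$. That orbit is $\OO$, and $\Ann\rho=J$.
\end{proof}

\section{Complements and open questions}

\subsection{The exceptional case}

The assumption on $\rho'$ in Theorem \ref{thm:unitary} cannot be dropped. For
$G_\R=O^*(2k)$, which is connected, the annihilator of an irreducible
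representation is primitive. The transfer of an exceptional ideal is not.

The exceptional case must also be excluded from \cite[Theorem 1.5]{P}, because
the zero fiber of $l$ is then reducible. In addition, the ideal in that theorem
should be $G'$-stable. For example, a nonzero character of $\mathfrak o_2$ has a
transfer of multiplicity two, by Theorem \ref{thm:bijection}.

\subsection{The remaining pairs}

Consider $(\gl_n,\gl_k)$. If $n=k$, no primitive ideal satisfies
\eqref{eq:rank}. If $n=k+1$, only the minimal primitive ideals do, and Theorem
\ref{thm:equal}(C) applies to them. Suppose, then, that $n\neq k+2$. By Theorems
\ref{thm:equal} and \ref{thm:counter}, all primitive ideals satisfying
\eqref{eq:rank} have primitive transfer if and only if $n\geq2k-2$ or
$n\leq k+1$. We have not settled the following cases.

\begin{question}
Is $\theta(I')=\tb(I')$ for all primitive ideals of $U(\gl_k)$ satisfying
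\eqref{eq:rank} when $n=k+2$ and $k\geq5$? For which pairs of type I with
$n<2k-1$ does this equality always hold?
\end{question}

\end{document}
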